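\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qv}[1]{\langle #1\rangle}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Immersed Couplings of Brownian Motion with Several Local Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kendall showed that Brownian motion and its local time at one level can be coupled without anticipating the future, and left open the case of several levels. We show that his theorem does not extend to all finite sets of levels. First, by means of quasi-sure inequalities of the kind used to hedge options on local time, we prove that every immersed coupling fails with positive probability as soon as sufficiently many levels have comparable gaps. In addition, we construct successful immersed couplings for any two or three levels, and for any number of levels whose gaps have very different sizes. Finally, we check that a successful coupling always exists if anticipation is allowed. The obstruction is therefore due to immersion alone, and it depends on the position of the levels as well as on their number.
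\end{abstract}

\section{Introduction}

Two Brownian motions can be made to meet by reflecting one in the other. It is much harder to arrange that some functionals of their paths agree at the same moment. The natural couplings for this purpose are the \emph{immersed} (or co-adapted) ones, in which both processes are Brownian motions in a common filtration. They include all Markovian couplings. Successful immersed couplings were found by Ben Arous, Cranston and Kendall~\cite{BCK} for the time integral and for the L\'evy area, by Kendall and Price~\cite{KP} for any finite number of iterated time integrals, by Kendall~\cite{K07} for all the L\'evy areas in any dimension, and by Banerjee and Kendall~\cite{BK18} for polynomial Stratonovich integrals of planar Brownian motion. Immersion may slow a coupling down, see~\cite{BK16}, but in none of these examples does it prevent success.

Local time was added to this list by Kendall~\cite{K15}, who constructed a successful immersed coupling of Brownian motion together with its local time at one point. The case of two or more points is left open there, and we know of no later result on it. The difficulty is that the local times at a level can only be adjusted while the two particles are apart, and particles which are apart may reach the other levels.

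Our approach comes from robust hedging. Claisse, Guo and Henry-Labord\`ere~\cite{CGH}, building on Cox, Hobson and Ob{\l}\'oj~\cite{CHO} and on Galichon, Henry-Labord\`ere and Touzi~\cite{GHT}, bound the prices of options on local time in all martingale models at once. They view the problem as one of stochastic control, whose Bellman equation contains a Dirac mass. They cancel this mass with the kink of a piecewise affine function, and obtain an inequality which holds in every model up to a stochastic integral. We apply this idea with the immersed couplings in the role of the models. The uncertain parameter is now the correlation between the two particles.

Our first result is negative. If $10^5$ of the levels have gaps which agree within a factor two, then no immersed coupling is successful, unless the initial states coincide (Theorem~\ref{thm:no}). The differences between the local times define a martingale in high dimension, which has to be steered to the origin. We prove a quasi-sure inequality which says that no choice of correlation can concentrate the fluctuations of this martingale in one direction. The martingale then escapes with positive probability.

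In addition, we prove that immersed coupling is always possible for two or three levels. It is also possible for any number of levels, provided that their gaps are sufficiently different from one another (Theorem~\ref{thm:yes}). For large $k$, each of the two behaviours thus occurs on a non-empty open set of configurations of $k$ levels.

Finally, we show that every finite set of levels admits a successful coupling which need not be immersed (Theorem~\ref{thm:plain}). To our knowledge, this gives the first natural finite family of functionals of real Brownian motion which can be coupled, but not in an immersed way.

Section~\ref{sec:form} sets up the problem. Section~\ref{sec:no} contains the quasi-sure inequality and the negative result. The immersed couplings are built in Section~\ref{sec:yes}, and Section~\ref{sec:plain} deals with general couplings.

\section{Formulation of the Coupling Problem}\label{sec:form}

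\subsection{Couplings as Models}

We fix levels $a_1<\dots<a_k$, with gaps $d_j:=a_{j+1}-a_j$. The local time $L^c(Z)$ of a continuous semimartingale $Z$ is normalized by Tanaka's formula
\[
 d(Z_t-c)^+=\one_{\{Z_t>c\}}\,dZ_t+\tfrac12\,dL^c_t(Z).
\]
A \emph{coupling} with initial data $(x,y,\delta)\in\R\times\R\times\R^k$ is a pair $(X,Y)$ of Brownian motions on one probability space, started at $x$ and $y$. Its \emph{separation} and its \emph{discrepancy} are
\[
 \eps_t:=X_t-Y_t,\qquad \Delta_t(a_i):=\delta_i+L^{a_i}_t(X)-L^{a_i}_t(Y),\quad 1\le i\le k.
\]
The vector $\delta$ allows the local times to start from different values. The data are \emph{trivial} if $x=y$ and $\delta=0$. The coupling is \emph{successful} if, almost surely, $\eps_t=0$ and $\Delta_t=0$ for all large $t$.

The coupling is \emph{immersed} if $X$ and $Y$ are Brownian motions with respect to the same filtration $(\Fc_t)$, which we take to satisfy the usual conditions. In this case $d\qv{X,Y}_t=\rho_t\,dt$ for a predictable process $\rho$ with values in $[-1,1]$, and
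\begin{equation}\label{eq:brackets}
 d\qv{X,\eps}_t=-d\qv{Y,\eps}_t=\tfrac12\,d\qv{\eps}_t=(1-\rho_t)\,dt.
\end{equation}
For immersed couplings it is enough that $(\eps,\Delta)$ hits zero, since $Y$ may copy $X$ from then on.

\subsection{Quasi-Sure Comparison}

Let $A$ and $B$ be continuous nondecreasing adapted processes, defined for every immersed coupling. We write $A\preceq B$ if there is a constant $C$, depending only on the levels, with the following property. For every immersed coupling, with any initial data, there is a continuous local martingale $M$ such that
\[
 A_t-A_s\le B_t-B_s+C+M_t-M_s\quad\text{for all }s\le t,\ \text{a.s.}
\]
In financial terms, $B$ superhedges $A$ in every model, at a bounded cost. The relation $\preceq$ is transitive and is preserved by linear combinations with non-negative coefficients. By localization and monotone convergence, it implies that
\begin{equation}\label{eq:expect}
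 \E[A_\tau-A_\sigma\,|\,\Fc_\sigma]\le\E[B_\tau-B_\sigma\,|\,\Fc_\sigma]+C\quad\text{on }\{\sigma<\infty\},
\end{equation}
for all stopping times $\sigma\le\tau\le\infty$.

\section{An Obstruction to Immersed Coupling}\label{sec:no}

\begin{assumption}\label{ass:dense}
There are $h>0$ and levels $b_0<\dots<b_n$ among $a_1,\dots,a_k$, with $n+1=10^5$, such that $h\le b_j-b_{j-1}\le2h$ for all $j$.
\end{assumption}

\begin{theorem}\label{thm:no}
Under Assumption~\ref{ass:dense}, no immersed coupling with non-trivial initial data is successful.
\end{theorem}

\begin{remark}
The assumption holds for $10^5$ equally spaced levels, but it is not of an arithmetic nature. It holds as soon as, within some interval of length $2\cdot10^5h$, every subinterval of length $h$ contains a level. We have not tried to optimize the number $10^5$.
\end{remark}

By Brownian scaling, we take $h=1$ in the rest of this section. For $1\le j\le n$, let $J_j:=\,]b_{j-1},b_j]$, $\phi_j(x):=(x-b_{j-1})^+-(x-b_j)^+$ and
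\begin{equation}\label{eq:D}
 D^j_t:=\phi_j(X_t)-\phi_j(Y_t)-\tfrac12\big(\Delta_t(b_{j-1})-\Delta_t(b_j)\big).
\end{equation}
The kinks of $\phi_j$ cancel the local times. Indeed, Tanaka's formula gives
\begin{equation}\label{eq:dD}
 dD^j_t=\one_{J_j}(X_t)\,dX_t-\one_{J_j}(Y_t)\,dY_t.
\end{equation}
Thus $D=(D^1,\dots,D^n)$ is a martingale under every immersed coupling. It vanishes whenever $\eps=0$ and $\Delta=0$. We write $\qv{D}:=\sum_j\qv{D^j}$.

\subsection{Quasi-Sure Inequality}

The main step is to show that no coordinate of $D$ can carry a large share of its quadratic variation.

\begin{proposition}\label{prop:qs}
Under Assumption~\ref{ass:dense}, we have $\qv{D^j}\preceq\frac15\qv{D}$ for all $1\le j\le n$.
\end{proposition}

We first record the consequence that will be needed, which concerns all directions.

\begin{corollary}\label{cor:dir}
There is a constant $C\ge1$, depending only on the levels, such that the following holds for every immersed coupling. Let $\sigma\le\tau$ be stopping times such that $D-D_\sigma$ is bounded between $\sigma$ and $\tau$, and let $\xi:=D_\tau-D_\sigma$, understood as a limit on $\{\tau=\infty\}$. Then, for every $\Fc_\sigma$-measurable unit vector $u$,
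\[
 \E\big[(u\cdot\xi)^2\,\big|\,\Fc_\sigma\big]\le\tfrac25\,\E\big[|\xi|^2\,\big|\,\Fc_\sigma\big]+2C\quad\text{on }\{\sigma<\infty\}.
\]
\end{corollary}

\begin{proof}
By \eqref{eq:dD}, at any time the matrix $d\qv{D^i,D^j}/dt$ is supported by at most two indices. The Cauchy--Schwarz inequality then gives $d\qv{u\cdot D}\le2\sum_ju_j^2\,d\qv{D^j}$ after time $\sigma$. We conclude by It\^o's isometry, Proposition~\ref{prop:qs} and \eqref{eq:expect}.
\end{proof}

The proof of Proposition~\ref{prop:qs} relies on three lemmas. They involve the processes
\begin{gather*}
 \ell^c:=L^c(X)+L^c(Y),\qquad e^c_t:=\int_0^t(|\eps_s|\wedge1)\,d\ell^c_s,\qquad S:=\sum_{i=1}^{n-1}e^{b_i},\\
 Q_t:=\int_0^t\one_{\{|\eps_s|<1,\ X_s\in I,\ Y_s\in I\}}\,d\qv{\eps}_s,\qquad\text{where }I:=[b_0-1,b_n+1].
\end{gather*}
Thus $e^c$ is the local time at $c$, weighted by the separation, and $Q$ measures the effort spent on changing a small separation. We will use the $C^1$ convex function
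\[
 \chi(z):=\begin{cases}z^2/2,&\text{if }|z|\le1,\\ |z|-1/2,&\text{otherwise.}\end{cases}
\]
It\^o's formula applies to $\chi$, with $\chi''=\one_{]-1,1[}$.

\begin{lemma}\label{lem:one}
We have $\qv{D^j}\preceq2e^{b_{j-1}}+2e^{b_j}$ for all $j$, and $S\preceq\qv{D}$.
\end{lemma}

\begin{proof}
Let $G:=\phi_j(X)-\phi_j(Y)$, so that $|G|\le2$. By \eqref{eq:D},
\[
 d(G^2)=2G\,dD^j+d\qv{D^j}-dA^j,\qquad\text{where }dA^j:=G\,\big(d\Delta(b_j)-d\Delta(b_{j-1})\big).
\]
Let $\ell^c_-$ (resp.\ $\ell^c_+$) be the local time gained at $c$ by either particle while it is strictly below (resp.\ above) the other one:
\[
 d\ell^c_-:=\one_{\{X<Y\}}dL^c(X)+\one_{\{Y<X\}}dL^c(Y),\qquad
 d\ell^c_+:=\one_{\{X>Y\}}dL^c(X)+\one_{\{Y>X\}}dL^c(Y).
\]
When $X=b_{j-1}$, we have $G=-(|\eps|\wedge|J_j|)\one_{\{X<Y\}}$. When $X=b_j$, we have $G=(|\eps|\wedge|J_j|)\one_{\{X>Y\}}$. Both $G$ and $d\Delta$ change sign if $X$ and $Y$ are exchanged. Hence
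\[
 dA^j=(|\eps|\wedge|J_j|)\,\big(d\ell^{b_{j-1}}_-+d\ell^{b_j}_+\big).
\]
Since $G^2$ is bounded, we get both $\qv{D^j}\preceq A^j$ and $A^j\preceq\qv{D^j}$. Finally, $1\le|J_j|\le2$ and $de^c=(|\eps|\wedge1)(d\ell^c_-+d\ell^c_+)$. This yields $dA^j\le2\,de^{b_{j-1}}+2\,de^{b_j}$ and $dS\le\sum_jdA^j$.
\end{proof}

The second lemma shows that any effort to change the separation has to be paid for at almost every level.

\begin{lemma}\label{lem:two}
We have $Q\preceq\frac{3}{n-2}\,S$.
\end{lemma}

\begin{proof}
(i) Fix $b\in\{b_1,\dots,b_{n-1}\}$ and let $\lambda:=4|I|$. Define
\[
 p:=|X-b|,\qquad q:=|Y-b|,\qquad \Psi:=\frac{\chi(p-q)}{p+q+\lambda}\in[0,1].
\]
As $\qv{p}_t=\qv{q}_t=t$, we have $\qv{p-q,p+q}=0$. By It\^o's and Tanaka's formulas, there is a local martingale $M$ such that
\[
 d\Psi=dM+\frac{\one_{\{|p-q|<1\}}}{2(p+q+\lambda)}\,d\qv{p-q}+\frac{\chi(p-q)}{(p+q+\lambda)^3}\,d\qv{p+q}
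 -\Big(\frac{|\eps|\wedge1}{|\eps|+\lambda}+\frac{\chi(\eps)}{(|\eps|+\lambda)^2}\Big)\,d\ell^b.
\]
For the last term we used that $\{p,q\}=\{0,|\eps|\}$ on the support of $d\ell^b$. Since $\chi(\eps)\le|\eps|(|\eps|\wedge1)$, the expression in parentheses is at most
\[
 (|\eps|\wedge1)\,\frac{2|\eps|+\lambda}{(|\eps|+\lambda)^2}\le\frac{|\eps|\wedge1}{\lambda}.
\]
The term in $d\qv{p+q}$ is non-negative and $\Psi$ is bounded, so that
\begin{equation}\label{eq:psi}
 \int_0^\cdot\frac{\one_{\{|p-q|<1\}}}{p+q+\lambda}\,d\qv{p-q}\preceq\frac2\lambda\,e^b.
\end{equation}

(ii) If $X,Y\in I$, then $p+q+\lambda\le3\lambda/2$. If $b\notin[X\wedge Y,X\vee Y]$, then $|p-q|=|\eps|$ and $d\qv{p-q}=d\qv{\eps}$. It follows from \eqref{eq:psi} that
\[
 \int_0^\cdot\one_{\{b\notin[X\wedge Y,X\vee Y]\}}\,dQ\preceq3e^b.
\]
When $|\eps|<1$, the interval $[X\wedge Y,X\vee Y]$ contains at most one of the $n-1$ levels $b_1,\dots,b_{n-1}$. Summing over these levels gives $(n-2)Q\preceq3S$.
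\end{proof}

The third lemma compares the weighted local times at two points.

\begin{lemma}\label{lem:three}
Let $a\neq b$ and $d:=|a-b|$ be such that $[b-d,b+d]\subset[b_0,b_n]$. Then
\[
 e^a\preceq4e^b+4(d+1)Q.
\]
\end{lemma}

\begin{proof}
Let $F(x):=(d-|x-b|)^+$, $H:=F(X)+F(Y)$ and $\omega(z):=|z|-\chi(z)$. We have
\[
 \tfrac12(|z|\wedge1)\le\omega(z)\le|z|\wedge1,\qquad|\omega'(z)|\le\one_{\{|z|<1\}},\qquad0\le H\le2d,\qquad|F'|\le1,
\]
where derivatives are taken from the left and $\omega'(1)=0$. Tanaka's formula gives
\begin{align*}
 d\omega(\eps)&=\omega'(\eps)\,d\eps+dL^0(\eps)-\tfrac12\one_{\{|\eps|<1\}}\,d\qv{\eps},\\
 dH&=F'(X)\,dX+F'(Y)\,dY+\tfrac12\,d\ell^{b-d}+\tfrac12\,d\ell^{b+d}-d\ell^b.
\end{align*}
By the product rule and \eqref{eq:brackets}, there is a local martingale $M$ such that
\begin{multline*}
 d\big(\omega(\eps)H\big)=dM+H\,dL^0(\eps)+\tfrac12\,\omega(\eps)\big(d\ell^{b-d}+d\ell^{b+d}\big)-\omega(\eps)\,d\ell^b\\
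 -\tfrac12\Big(H\one_{\{|\eps|<1\}}-\omega'(\eps)\big(F'(X)-F'(Y)\big)\Big)\,d\qv{\eps}.
\end{multline*}
The last term vanishes unless $|\eps|<1$ and one particle lies in $[b_0,b_n]$, in which case both lie in $I$. It is therefore bounded below by $-(d+1)\,dQ$. As $a\in\{b-d,b+d\}$, we obtain
\[
 d\big(\omega(\eps)H\big)\ge dM+\tfrac14\,de^a-de^b-(d+1)\,dQ.
\]
The result follows because $\omega(\eps)H$ is bounded.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:qs}]
Let $a=b_i$ and assume that $i\le n/2$, the other case being symmetric. Let $m:=200$. For $1\le s\le m$, we apply Lemma~\ref{lem:three} with $b=b_{i+s}$. This is allowed, since $d\le2s$ and $b+d\le a+4m\le a+n/2\le b_n$. Averaging over $s$ and using Lemma~\ref{lem:two}, we get
\[
 e^{b_i}\preceq\frac4m\,S+4(m+2)\,Q\preceq\Big(\frac4m+\frac{12(m+2)}{n-2}\Big)S.
\]
The coefficient equals $0.02+2424/99997$, which is less than $1/20$. By Lemma~\ref{lem:one}, we conclude that $\qv{D^j}\preceq\frac15S\preceq\frac15\qv{D}$.
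\end{proof}

\subsection{Transience and Failure of Coupling}

Up to an additive constant, Corollary~\ref{cor:dir} is the trace condition under which Peres, Popov and Sousi~\cite{PPS} prove the transience of self-interacting random walks. We use their Lyapunov argument, with steps long enough to absorb the constant. Some care is needed because $D$ may stop moving.

\begin{proposition}\label{prop:escape}
There is a constant $K$, depending only on the levels, such that for every immersed coupling and every stopping time $\sigma$,
\[
 \P\big(D_t=0\text{ for some }t\ge\sigma\,\big|\,\Fc_\sigma\big)\le\big(K/|D_\sigma|\big)^{1/4}\quad\text{on }\{\sigma<\infty,\ |D_\sigma|>K\}.
\]
\end{proposition}

\begin{proof}
Let $r:=\sqrt{90C}$, where $C$ is given by Corollary~\ref{cor:dir}. Set $\sigma_0:=\sigma$ and
\[
 \sigma_{i+1}:=\inf\{t\ge\sigma_i:\ |D_t-D_{\sigma_i}|=r\}.
\]
We work on $\{\sigma_i<\infty\}$ and write $\E_i$ for the expectation given $\Fc_{\sigma_i}$. Let
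\[
 z:=D_{\sigma_i},\qquad\xi:=D_{\sigma_{i+1}}-z,\qquad v:=\E_i|\xi|^2,\qquad\pi:=\P(\sigma_{i+1}=\infty\,|\,\Fc_{\sigma_i}).
\]
Then $\E_i\xi=0$, $|\xi|\le r$ and $v\ge90C(1-\pi)$. Let $f(z):=|z|^{-1/4}$ and $u:=z/|z|$. For $|z|\ge2r$, Taylor's formula and Corollary~\ref{cor:dir} give, with an absolute constant $c$,
\begin{align*}
 \E_if(z+\xi)-f(z)&\le\tfrac18|z|^{-9/4}\Big(\tfrac94\,\E_i(u\cdot\xi)^2-v\Big)+c\,r\,v\,|z|^{-13/4}\\
 &\le\tfrac18|z|^{-9/4}\Big(-\frac v{10}+\frac{9C}2+\frac{8crv}{|z|}\Big).
\end{align*}
Choose $K\ge2r$ so large that $8cr/K\le1/20$ and $CK^{-2}\le2^{-1/4}$. For $|z|>K$, the last bracket is at most $-v/20+9C/2\le9C\pi/2$. Therefore
\[
 \E_if(z+\xi)-f(z)\le C\pi|z|^{-9/4}\le\pi\,(2|z|)^{-1/4}\le\E_i\big[f(z+\xi)\one_{\{\sigma_{i+1}=\infty\}}\big].
\]
This shows that $f(D_{\sigma_i})\one_{\{\sigma_i<\infty\}}$ is a non-negative supermartingale up to the first index $N$ such that $\sigma_N<\infty$ and $|D_{\sigma_N}|\le K$. Consequently $\P(N<\infty\,|\,\Fc_\sigma)\le K^{1/4}f(D_\sigma)$.

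By continuity, $\sigma_i\to\infty$. If $D_t=0$ for some $t\ge\sigma$, then $\sigma_i\le t<\sigma_{i+1}$ for some $i$. For this index $|D_{\sigma_i}|\le r\le K$, so that $N<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no}]
Consider a successful immersed coupling. Almost surely, $D_t=0$ for all large $t$.

(i) Let $\sigma:=\inf\{t\ge0:|D_t|\ge2K\}$. On $\{\sigma<\infty\}$, Proposition~\ref{prop:escape} shows that, with positive conditional probability, $D$ never vanishes after $\sigma$. Hence $\sigma=\infty$ a.s. Thus $D$ is a bounded martingale with limit zero, and so $D\equiv0$.

(ii) By \eqref{eq:dD}, we have $d\qv{D^j}_s\ge(\one_{J_j}(X_s)-\one_{J_j}(Y_s))^2\,ds$. It follows that $\one_{J_j}(X_s)=\one_{J_j}(Y_s)$ for almost every $s$. We integrate over $[t,t+1]$ and condition on $\Fc_t$. This gives $g_j(X_t)=g_j(Y_t)$, where
\[
 g_j(x):=\int_0^1\P(x+B_s\in J_j)\,ds
\]
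and $B$ is a standard Brownian motion. Now $g_j(x)$ is a strictly decreasing function of the distance from $x$ to the midpoint of $J_j$. So $X_t$ and $Y_t$ are equally far from the midpoint of $J_1$, and equally far from that of $J_2$. This forces $X_t=Y_t$.

(iii) By continuity $X\equiv Y$. Then $x=y$ and $\Delta\equiv\delta$ at all $k$ levels. As the coupling is successful, $\delta=0$, and the data are trivial.
\end{proof}

\subsection{On the Stochastic Control Approach}

This subsection explains where the test functions come from. It is formal and is not used in the proofs. The maximal probability of success $w(x,y,\delta)$ should solve
\[
 \max_{\rho=\pm1}\Big\{\tfrac12w_{xx}+\tfrac12w_{yy}+\rho\,w_{xy}\Big\}
 +\sum_i\big(\mathfrak d(x-a_i)-\mathfrak d(y-a_i)\big)\,\partial_{\delta_i}w=0,
\]
where $\mathfrak d$ is the Dirac mass. As in \cite[Sect.~3.3]{CGH}, the Dirac terms are removed by a piecewise affine ansatz, which here produces the variable $D$. Far from the target, one then looks for a supersolution of the form $f(D)+g(x,y)$ with a bounded corrector $g$.

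The control $\rho=1$ moves only $x+y$, and the control $\rho=-1$ moves only $x-y$. Away from the levels $D$ is frozen, so $g$ has to be concave in each of these two variables. To charge for the creation of separation, it also needs a concave kink on the diagonal. On the positive quadrant, the function $-|x-y|/(x+y+\lambda)$ is bounded and has these properties. Folding the line at a level $b$ and smoothing the kink lead to the process $\Psi$ of Lemma~\ref{lem:two}. The price of the fold is the weighted local time $e^b$.

\section{Successful Immersed Couplings}\label{sec:yes}

Given $R>1$, we say that the gaps are \emph{$R$-separated} if $d_i\vee d_j\ge R\,(d_i\wedge d_j)$ for all $i\ne j$. An example is given by $a_i=R^i$.

\begin{theorem}\label{thm:yes}
For every $k$ there is $R_k>1$ with the following property. If $k\le3$, or if the gaps are $R_k$-separated, then there is a successful immersed coupling for all initial data.
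\end{theorem}

\subsection{Construction}\label{sec:constr}

We take $dX=\alpha\,dW$ and $dY=\alpha'\,dW$, where $W$ is a Brownian motion and $\alpha,\alpha'$ are predictable signs. By L\'evy's theorem, any such coupling is immersed. We speak of \emph{parallel} motion when $\alpha=\alpha'$, and of \emph{mirror} motion when $\alpha=-\alpha'$. Parallel motion with $X=Y$ does not change $\Delta$. From any position, mirror motion until the particles meet, followed by parallel motion, leads to $X=Y=0$ in finite time. We call this a \emph{reset}.

The first two moves below start and end at $X=Y=0$. To compute their effect, we use the second Ray--Knight theorem \cite[Ch.~XI, \S2]{RY}. Let $\Lc(x)$ be the local time at $x$ of a standard Brownian motion, at the moment when its local time at $0$ reaches $\lambda$. Then $(\Lc(x))_{x\ge0}$ and $(\Lc(-x))_{x\ge0}$ are independent squared Bessel processes of dimension zero, started at $\lambda$. In particular, $\Lc(x)$ has moments of all orders, and the increments of $\Lc$ over two intervals $U,U'$ are centered with covariance $4\lambda|U\cap U'|$.

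\medskip\noindent\emph{The parallel move $\mathsf P(r,\lambda)$.}
Use mirror motion until $|\eps|=r$. Then use parallel motion until the midpoint $(X+Y)/2$ has gained local time $\lambda$ at $0$. Then use mirror motion until the particles meet, which happens at $0$.

Let $\xi\in\R^k$ be the resulting increment of $\Delta$. Its law is symmetric, since the law of the move is unchanged when $X$ and $Y$ are exchanged. The contributions of the first and last phases have moments of all orders, which do not depend on $\lambda$. The middle phase contributes $\pm\big(\Lc(a_i+r/2)-\Lc(a_i-r/2)\big)_{i}$. Hence $\xi$ has moments of all orders and
\begin{equation}\label{eq:Sigma}
 \lim_{\lambda\to\infty}\frac{\E[\xi\xi^\top]}{4\lambda}=\Sigma_r,\qquad\text{where }\Sigma_r(i,j):=\big(r-|a_i-a_j|\big)^+.
\end{equation}

\medskip\noindent\emph{The mirror move $\mathsf M(c)$.}
Move together to $c$, use mirror motion until $X$ has gained local time $1$ at $c$, and return together to $0$. The increment of $\Delta$ has the law of $\big(\Lc(a_i-c)-\Lc(c-a_i)\big)_i$ with $\lambda=1$. It is centered and has moments of all orders.

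\medskip
The third move removes an exact amount of discrepancy. It is a localized form of Kendall's coupling for one level~\cite{K15}. Fix $h>0$ such that $3h$ is smaller than all the gaps.

\begin{lemma}\label{lem:correct}
Let $a$ be a level and let $0<|\beta|\le h$. Starting from $X=Y$, there is a move of finite duration which, with probability at least $1/4$, ends with $X=Y$, decreases $\Delta(a)$ by $\beta$, and leaves the other coordinates of $\Delta$ unchanged.
\end{lemma}

\begin{proof}
By symmetry we may assume that $\beta>0$. Move together to $a+h$. Use mirror motion until $X$ hits $a+h+\beta/2$ or $a+h/2$, and abort in the second case. No level is visited during this mirror phase, and the first case has probability at least $1/2$. In that case $X-Y=\beta$ and $Y>a$.

Now let $dY=dW$ and $dX=\sgn(Y-a)\,dW$. If $l$ denotes the local time gained by $Y$ at $a$ during this phase, Tanaka's formula gives
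\[
 X-a=|Y-a|+\beta-l.
\]
Thus $X$ first hits $a$ exactly when $l$ reaches $\beta$, and then $Y=a$ too. We stop at this time, or abort if $X$ hits $a+3h$ first. As $X$ starts the phase at most at $a+3h/2$, we abort with probability at most $1/2$. Throughout the phase $|Y-a|\le X-a\le3h$, so that no other level is visited, and $X$ gains no local time at $a$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:yes}}

We need a criterion for steering a random walk back to a bounded set. It is a block version of a strategy of Peres, Popov and Sousi~\cite{PPS}, in which one moves mainly along the largest coordinate.

\begin{lemma}\label{lem:rec}
Let $\theta\in\,]1/2,1]$. There is $\eta=\eta(\theta,k)>0$ with the following property. Let $\R^k=E_1\oplus\dots\oplus E_m$ be an orthogonal decomposition, and write $z=z_1+\dots+z_m$ accordingly. Consider a finite family of centered laws with finite third moments. Assume that, for each $i$ and each unit vector $u\in E_i$, one of them is the law of a vector $\xi$ such that
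\begin{equation}\label{eq:menu}
 \E(u\cdot\xi_i)^2\ge\theta\,\E|\xi_i|^2>0\qquad\text{and}\qquad\E|\xi_j|^2\le\eta\,\E|\xi_i|^2\quad\text{for }j\ne i.
\end{equation}
Then one can choose a step law in the family, as a function of the current position, so that the resulting walk almost surely enters a fixed ball from any starting point.
\end{lemma}

\begin{proof}
At a point $z\neq0$, take the first $i$ for which $|z_i|$ is maximal, and the first law which satisfies \eqref{eq:menu} with $u=z_i/|z_i|$. Choose $p\in\,]0,1[$ such that $c:=p\,((2-p)\theta-1)>0$. For $\gamma>0$, let
\[
 V(z):=\sum_{j=1}^m\big(|z_j|^2+\gamma|z|^2\big)^{p/2}.
\]
This function is homogeneous of degree $p$ and smooth away from the origin.

(i) Assume that $|z|=1$, so that $m^{-1/2}\le|z_i|\le1$. Let $\zeta\in E_i$. For $j\ne i$, the second derivative of the $j$-th term of $V$ in the direction $\zeta$ is at most $p\gamma^{p/2}|\zeta|^2$. As $\gamma\to0$, the Hessian of the $i$-th term converges, uniformly in such $z$, to that of $|z_i|^p$. The latter is the quadratic form
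\[
 \zeta\mapsto p|z_i|^{p-2}\big(|\zeta|^2-(2-p)(u\cdot\zeta)^2\big).
\]
By \eqref{eq:menu}, we can thus fix $\gamma$, depending only on $\theta$ and $k$, such that
\[
 \E\big[\xi_i^\top\nabla^2V(z)\,\xi_i\big]\le-\tfrac c2\,\E|\xi_i|^2.
\]
Replacing $\xi_i$ by $\xi$ changes the left-hand side by at most $(2\sqrt{m\eta}+m\eta)\,\|\nabla^2V(z)\|\,\E|\xi_i|^2$. For $\eta$ small enough, we obtain $\E[\xi^\top\nabla^2V(z)\,\xi]\le-\frac c4\E|\xi_i|^2$.

(ii) For any $z\ne0$, the remainder in the second-order Taylor expansion of $V(z+\xi)$ is at most a constant times $|z|^{p-3}|\xi|^3$. This is clear when $|\xi|\le|z|/2$, and otherwise each term of the expansion satisfies this bound. By homogeneity, and since the family is finite, there are $c',K'>0$ such that
\[
 \E V(z+\xi)\le V(z)-c'|z|^{p-2}\quad\text{for }|z|>K'.
\]
Let $(Z_l)_{l\ge0}$ be the walk. Up to its entrance in the ball of radius $K'$, the process $V(Z_l)$ is a non-negative supermartingale. Almost surely on the event that it never enters, the walk is therefore bounded and $\sum_l|Z_l|^{p-2}<\infty$. These two properties are incompatible, so the event is negligible.
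\end{proof}

We now complete the proof in three steps. In the first two, we find linear coordinates and finitely many moves which satisfy \eqref{eq:menu}. We write
\[
 w_j:=\Delta(a_{j+1})-\Delta(a_j)\quad\text{for }j<k,\qquad w_k:=\sqrt2\,\Delta(a_1).
\]
Under the covariance $\Sigma_r$, the variance of $w_j$ is $2(r\wedge d_j)$ for $j<k$, and that of $w_k$ is $2r$.

\medskip\noindent\textsl{First step: separated gaps.}
Choose $R_k>1$ such that $R_k^{-1/2}<\eta(1,k)$, and assume that the gaps are $R_k$-separated. This is no restriction if $k\le2$. Put $d_k:=R_k\max_{j<k}d_j$, with $d_1:=1$ if $k=1$. We use the coordinates $z_j:=d_j^{-1/4}w_j$ and one-dimensional blocks. Under $\Sigma_{d_i}$, the variance of $z_j$ is
\[
 \frac{2(d_i\wedge d_j)}{\sqrt{d_j}}=2\sqrt{d_i}\,\sqrt{\frac{d_i\wedge d_j}{d_i\vee d_j}}.
\]
For $j\ne i$, this is at most $R_k^{-1/2}$ times the variance of $z_i$. By \eqref{eq:Sigma}, the moves $\mathsf P(d_i,\lambda)$, $1\le i\le k$, satisfy \eqref{eq:menu} with $\theta=1$ when $\lambda$ is large.

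\medskip\noindent\textsl{Second step: three arbitrary levels.}
We use two blocks, one for $(w_1,w_2)$ and one for $w_3$. Consider the moves $\mathsf M(\frac{a_1+a_2}2)$, $\mathsf M(\frac{a_2+a_3}2)$ and $\mathsf P(d_1\wedge d_2,\lambda)$. The covariance matrices of the corresponding increments of $(w_1,w_2)$ are
\[
 C_1=8\begin{pmatrix}2d_1&0\\0&d_2\end{pmatrix},\qquad
 C_2=8\begin{pmatrix}d_1&0\\0&2d_2\end{pmatrix},\qquad
 C_3=4\lambda(d_1\wedge d_2)\begin{pmatrix}2&-1\\-1&2\end{pmatrix}+o(\lambda).
\]
Fix $\lambda$ so large that they form a basis of the symmetric $2\times2$ matrices. After a linear change of coordinates in the first block, we may assume that $C_1+C_2+C_3$ is the identity. For a unit vector $u$, the three numbers $u^\top C_lu-\frac12\operatorname{tr}C_l$ then sum to zero. They do not all vanish, because the $C_l$ form a basis. So one of them is positive. By compactness, there is $\theta>1/2$ such that, for each $u$, some $l$ satisfies $u^\top C_lu\ge\theta\operatorname{tr}C_l>0$.

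Let $\eta=\eta(\theta,3)$. As the coordinate of the second block we take $\kappa w_3$, with $\kappa>0$ so small that the three moves satisfy the second condition in \eqref{eq:menu} for $i=1$. Under $\Sigma_r$, the variance of $\kappa w_3$ is $2\kappa^2r$, while those of $w_1$ and $w_2$ stay bounded as $r\to\infty$. A fourth move $\mathsf P(r,\lambda')$, with $r$ large and then $\lambda'$ large, thus satisfies \eqref{eq:menu} for $i=2$.

\medskip\noindent\textsl{Third step: conclusion.}
We repeat the following round. First we reset. Next we apply the moves selected by Lemma~\ref{lem:rec}. By the strong Markov property of $W$, the successive values of $\Delta$ form the walk of that lemma. So, after finitely many moves, $\sum_i|\Delta(a_i)|\le K''$ for a fixed constant $K''$. Finally we try to cancel $\Delta$ by at most $k+K''/h$ applications of Lemma~\ref{lem:correct}, and we end the round if one of them is aborted.

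Each round has finite duration. Given the past, it ends with $X=Y$ and $\Delta=0$ with probability at least $4^{-(k+K''/h)}$. Almost surely, this happens after finitely many rounds, and we use parallel motion from then on.\qed

\section{Couplings without Immersion}\label{sec:plain}

The last result shows that the failure in Theorem~\ref{thm:no} is not caused by some information on the initial state which survives forever. The proof is an application of the classical Mineka coupling of random walks, see Lindvall~\cite{L}.

\begin{theorem}\label{thm:plain}
For any finite set of levels and any initial data, there is a successful coupling.
\end{theorem}

\begin{proof}
Fix $a_0<a_1$ and $a_{k+1}>a_k$. A \emph{cycle} is a Brownian path run from $a_0$ until it hits $a_{k+1}$, and then until it returns to $a_0$. Let $\zeta=(\zeta^0,\dots,\zeta^k)$ consist of its duration and its local times at $a_1,\dots,a_k$, and let $\nu$ be the law of $\zeta$.

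(i) We claim that $\nu$ is absolutely continuous. Cutting the cycle at the hitting times of $a_1,\dots,a_{k+1}$ gives $\zeta=\zeta_0+\dots+\zeta_{k+1}$, with independent terms. For $i\le k$, the coordinates of $\zeta_i$ of index greater than $i$ vanish. Its coordinate of index $i$ has a density: it is a hitting time if $i=0$, and an exponential variable otherwise. Assume that $\zeta_0+\dots+\zeta_{i-1}$ is absolutely continuous on $\R^i$, and let $A\subset\R^{i+1}$ be a null set. Almost every section of $A$ at a fixed last coordinate is null. Conditioning on $\zeta_i$, we see that $\zeta_0+\dots+\zeta_i\notin A$ a.s. The claim follows by induction, since adding the independent term $\zeta_{k+1}$ preserves absolute continuity.

(ii) Run $X$ and $Y$ independently, each until it hits $a_0$. Let $z\in\R^{k+1}$ be the difference between their vectors of elapsed time and local times, including the offset $\delta$. If $z\ne0$, choose an integer $N$ so large that $\mu:=\nu\wedge\nu(\cdot-v)$ is non-zero for $v:=z/N$. This is possible by (i). Define a pair $(\zeta,\zeta')$ by giving mass $\frac12\mu(ds)$ to each of the points $(s,s-v)$ and $(s-v,s)$, and by placing the remaining mass on the diagonal so that both marginals equal $\nu$.

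We use independent copies of this pair for the successive cycles of $X$ and $Y$. Each cycle is drawn from its conditional law given its vector. The difference between the accumulated vectors is a lazy simple random walk on $\mathbb Zv$, so it hits zero almost surely. At that point both particles are at $a_0$, at the same time and with $\Delta=0$. We give them identical cycles afterwards. Each of $X$ and $Y$ consists of its initial piece followed by independent cycles, and is therefore a Brownian motion.
\end{proof}

\section{Conclusions}

Brownian motion can always be coupled together with finitely many of its local times. The coupling can be chosen immersed for two or three levels, but not for every finite set of levels. The obstruction is a quasi-sure inequality: whatever the correlation, work done at one level disturbs many others. Levels whose gaps live on different scales escape it.

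We have not classified all configurations. In particular, we only know that the smallest number of levels for which immersed coupling can fail lies between $4$ and $10^5$. Finding it would presumably require solving the control problem for the corrector $g$ exactly.

\end{document}
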